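\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gr}{\mathbb{F}_\theta^+}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Structure of nonself-adjoint $2$-graph algebras]
{A short proof of the structure theorems for nonself-adjoint $2$-graph algebras}
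\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuller and Yang proved that the weakly closed algebra of a Cuntz-type representation of a single vertex $2$-graph is lower triangular, with first column a slice of the von Neumann algebra it generates. We give a short proof which uses no wandering vectors and applies to every isometric representation. Apart from cancellation of words, it needs only the description of weakly closed left ideals in a von Neumann algebra. We also derive their $3\times3$ form for rigid representations.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Higher-rank graphs were defined by Kumjian and Pask \cite{KumPas}, and Kribs and Power \cite{KriPow} began the study of the associated nonself-adjoint algebras. An isometric representation of a $2$-graph with one vertex is a pair of row-isometries which commute up to a permutation. The dilation theory of such pairs is developed in \cite{DPY}, and the finitely correlated ones are analysed in \cite{Ful}.

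For a single row-isometry, the weakly closed algebra is described by the Structure Theorem of Davidson, Katsoulis and Pitts \cite{DKP}; see \cite{DDL} for directed graphs. Fuller and Yang \cite{FY} found a version in rank two. Let $\fS$ be the weakly closed algebra of a Cuntz-type representation, and let $\fM$ be the von Neumann algebra it generates. The words of degree $(k,l)$ generate a free semigroup algebra, which has a structure projection $P_{k,l}$. Put $P=\bigwedge_{k,l>0}P_{k,l}$. Then \cite[Theorem 4.6]{FY} says that $P\fS P$ is self-adjoint, that the range of $P^\perp$ is invariant, and that
\[
 \fS=\fM P+P^\perp\fS P^\perp .
\]
For rigid representations this is refined in \cite[Theorem 4.13]{FY} to a $3\times 3$ form with an analytic corner.

The difficult step in \cite{FY} is the invariance of the range of $P_{k,l}^\perp$. It depends on Kennedy's theorem \cite{Ken}, proved by dual algebra methods, that this space is spanned by wandering vectors. Fuller \cite[Section 3]{Ful2} later gave a shorter argument for the invariance of the corresponding space for either one of the two row-isometries, but it too rests on Kennedy's theorem, in the form given in \cite{Ken2}. Once invariance is known, \cite{FY} obtains the self-adjointness of $P\fS P$, and then the equality $\fS P=\fM P$, by density arguments which use the Cuntz-type hypothesis.

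We work with ideals in place of vectors. Consider the operators which can be approximated by combinations of arbitrarily long words. For one row-isometry they form a left ideal of the von Neumann algebra, generated by the structure projection; this idea is due to Davidson, Katsoulis and Pitts \cite{DKP}. Our observation is that the ideal is preserved by $A\mapsto V^*AV$ for \emph{every} word $V$ of the $2$-graph. The cancellation involved is the one applied to wandering vectors in \cite{FY,Ful2}. Applied to the ideal, it gives invariance in one line. The same calculation, made with words of all degrees, gives $\fM P\subseteq\fS$, and self-adjointness follows. We do not need the representation to be of Cuntz-type.

Section \ref{sec: prelim} fixes notation. In Section \ref{sec: analytic} we show that a span of analytic subspaces is analytic. This is stated in \cite[Lemma 3.7]{FY} with a reference to the method of \cite[Section 1]{DKP}, and we supply a proof along those lines. It is needed only for the $3\times3$ form. Both structure theorems are proved in Section \ref{sec: structure}. No result of \cite{FY} is used. We quote the Structure Theorem of \cite{DKP} only to say what $P_{k,l}$ is and to match it with the projection that we construct.

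\section{Preliminaries and Notation}\label{sec: prelim}

\subsection{\texorpdfstring{Nonself-adjoint $2$-graph algebras}{Nonself-adjoint 2-graph algebras}}
Fix positive integers $m$ and $n$, not both $1$, and a permutation $\theta$ of $\{1,\dots,m\}\times\{1,\dots,n\}$. The \emph{single vertex $2$-graph} $\gr$ is the unital semigroup with generators $e_1,\dots,e_m,f_1,\dots,f_n$ and relations $e_if_j=f_{j'}e_{i'}$ for $\theta(i,j)=(i',j')$. A word $w$ containing $k$ of the $e$'s and $l$ of the $f$'s has \emph{degree} $d(w)=(k,l)$ and \emph{length} $|w|=k+l$. Degrees are ordered coordinatewise. If $(0,0)\le q\le d(w)$, then $w$ factors uniquely as $w=w_1w_2$ with $d(w_1)=q$.

An \emph{isometric representation} of $\gr$ on a Hilbert space $\cH$ is a pair of row-isometries $S=[S_1,\dots,S_m]$ and $T=[T_1,\dots,T_n]$ such that $e_i\mapsto S_i$, $f_j\mapsto T_j$ extends to a unital homomorphism $w\mapsto V_w$. It is of \emph{Cuntz-type} if $\sum_iS_iS_i^*=\sum_jT_jT_j^*=I$. The \emph{nonself-adjoint $2$-graph algebra} $\fS$ is the closed span of the $V_w$ in the weak operator topology (\wot), and $\fM$ is the von Neumann algebra generated by $\fS$. The \emph{left-regular representation} acts on $\ell^2(\gr)$ by $L_w\xi_v=\xi_{wv}$. The norm-closed and \wot-closed spans of the $L_w$ are denoted by $\cA_\theta$ and $\cL_\theta$.

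Distinct words of the same degree give isometries with orthogonal ranges. Hence, by unique factorisation, whenever $d(u)\le d(w)$ we have
\begin{equation}\label{eq: cancel}
 V_u^*V_w=\begin{cases} V_{w'}&\text{if } w=uw',\\ 0&\text{if } w\notin u\gr.\end{cases}
\end{equation}

\subsection{Free semigroup algebras and structure projections}\label{sec: fsg}
For $k,l>0$, let $\fS_{k,l}$ be the unital \wot-closed algebra generated by the row-isometry $[V_w: d(w)=(k,l)]$. Its \emph{structure projection} $P_{k,l}$ is described as follows \cite[Theorem 2.6, Corollary 2.7]{DKP}.
\begin{enumerate}
\item[(a)] $P_{k,l}$ is the largest projection $R\in\fS_{k,l}$ for which $R\fS_{k,l}R$ is self-adjoint.
\item[(b)] $XP_{k,l}\in\fS_{k,l}$ for all $X$ in the von Neumann algebra generated by $\fS_{k,l}$.
\item[(c)] $P_{k,l}^\perp\cH$ contains every invariant subspace on which the row-isometry is a multiple of the left-regular representation of a free semigroup.
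\end{enumerate}

\begin{defn}[\cite{FY}]
The \emph{first structure projection} of $\fS$ is $P=\bigwedge_{k,l>0}P_{k,l}$.
\end{defn}

We shall use the standard fact that a \wot-closed left ideal in a von Neumann algebra is generated by a unique projection, which belongs to the ideal \cite[Proposition II.3.12]{Tak}.

\section{Analyticity and Rigidity}\label{sec: analytic}
\noindent This section is not needed until Section \ref{sec: 3x3}. For an $\fS$-invariant subspace $\cM$, write $\fS(\cM)$ for the \wot-closure of $\fS|_\cM=\{A|_\cM:A\in\fS\}$.

\begin{defn}\label{defn: analytic}
The representation $(S,T)$ is \emph{rigid} if $L_w\mapsto V_w$ extends to a complete isometry on $\cA_\theta$. An invariant subspace $\cM$ is \emph{analytic} if $V_w|_\cM\mapsto L_w$ extends to a \wot-continuous complete isomorphism $\phi_\cM:\fS(\cM)\to\cL_\theta$ which is a weak$^*$ homeomorphism.
\end{defn}

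Recall that the Ces\`aro sums of the Fourier series of $X\in\cL_\theta$ are polynomials in the generators which converge strongly to $X$ \cite[Section 2]{KriPow}. They are obtained by averaging the conjugates of $X$ by the unitaries $\xi_w\mapsto z^{|w|}\xi_w$, $|z|=1$, against the Fej\'er kernel. So they depend completely contractively on $X$.

\begin{lem}\label{lem: join}
Let $(S,T)$ be rigid, and let $\cN$ be the closed span of a non-empty family of analytic subspaces $\cM_\alpha$. Then $\cN$ is analytic and $\fS|_\cN=\fS(\cN)$.
\end{lem}

\begin{proof}
The homomorphisms $B\mapsto\phi_{\cM_\alpha}(B|_{\cM_\alpha})$ from $\fS(\cN)$ to $\cL_\theta$ are \wot-continuous and agree on words. Thus they are all the same map $\phi$, which is completely bounded and both \wot- and weak$^*$-continuous. If $\phi(B)=0$, then $B$ vanishes on each $\cM_\alpha$, so $B=0$.

Let $X$ be a matrix over $\cL_\theta$, with entrywise Ces\`aro sums $p_r(L)$. By rigidity $\|p_r(V)\|=\|p_r(L)\|\le\|X\|$. Any weak$^*$ cluster point $A$ of the sequence $p_r(V)$ is a matrix over $\fS$ with $\|A\|\le\|X\|$ and $\phi(A|_\cN)=X$. So $\phi$ is bijective, $\phi^{-1}$ is completely contractive, and $\fS|_\cN=\fS(\cN)$. Finally, a weak$^*$-continuous linear bijection between dual spaces is the adjoint of an isomorphism, and so is a weak$^*$ homeomorphism.
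\end{proof}

The proof also shows that if the maps $\phi_{\cM_\alpha}$ are complete isometries, then so is $\phi$.

\begin{rem}\label{rem: convention}
The \wot-continuity in Definition \ref{defn: analytic} is part of the criterion for analyticity used in \cite{DKP} and \cite[Corollary 3.6]{FY}, but is not mentioned in \cite[Definition 3.1]{FY}. If it is dropped, the proof above still applies to any chain of analytic subspaces. Indeed, for $\cM_\alpha\subseteq\cM_\beta$, the maps $\phi_{\cM_\beta}$ and $B\mapsto\phi_{\cM_\alpha}(B|_{\cM_\alpha})$ agree because the polynomials are weak$^*$ dense in $\fS(\cM_\beta)\cong\cL_\theta$. By Zorn's lemma every analytic subspace then lies in a maximal one, and Theorem \ref{thm: 3x3} below holds with the same proof for a maximal analytic subspace in place of the largest one. Thus we obtain the statement of \cite[Theorem 4.13]{FY} under either convention.
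\end{rem}

\section{The Structure Theorems}\label{sec: structure}
\noindent Throughout this section $(S,T)$ is an arbitrary isometric representation of $\gr$.

\subsection{\texorpdfstring{The $2\times2$ form}{The 2 by 2 form}}
For a subgroup $G$ of $\bZ^2$ and $r\ge0$, put
\[
 \fI_{G,r}=\overline{\spn}^{\wot}\{V_w: d(w)\in G,\ d(w)\ge(r,r)\},
 \qquad \fI_G=\bigcap_{r\ge0}\fI_{G,r}.
\]
Let $\fS_G$ be the algebra $\fI_{G,0}$, and let $\fM_G$ be the von Neumann algebra it generates. Only two cases will matter: $G=\bZ(k,l)$ with $k,l>0$, where $\fS_G=\fS_{k,l}$, and $G=\bZ^2$, where $\fS_G=\fS$ and $\fM_G=\fM$.

\begin{lem}\label{lem: key}
There is a projection $P_G$ such that $\fI_G=\fM_GP_G$. The subspace $P_G^\perp\cH$ is invariant for all of $\fS$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq: key}
 V_u^*\,\fI_G\,V_v\subseteq\fI_G\qquad\text{whenever } d(v)-d(u)\in G.
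\end{equation}
Suppose that $d(w)\in G$ and $d(w)\ge(r+|u|,r+|u|)$. By \eqref{eq: cancel}, $V_u^*V_wV_v$ is either zero or a word of degree $d(w)+d(v)-d(u)$. This degree lies in $G$ and is at least $(r,r)$. Taking closed spans gives $V_u^*\fI_{G,r+|u|}V_v\subseteq\fI_{G,r}$ for every $r$, which proves the claim.

If $d(u)\in G$, then clearly $V_u\fI_G\subseteq\fI_G$, and $V_u^*\fI_G\subseteq\fI_G$ by \eqref{eq: key} with $v$ empty. So $\fI_G$ is a \wot-closed left ideal of $\fM_G$, and it equals $\fM_GP_G$ for a projection $P_G\in\fI_G$.

Now let $u$ be any word. By \eqref{eq: key} with $v=u$, we have $V_u^*P_GV_u\in\fM_GP_G$. Hence, if $P_Gx=0$, then
\[
 \|P_GV_ux\|^2=\langle V_u^*P_GV_ux,x\rangle=0. \qedhere
\]
\end{proof}

For $G=\bZ(k,l)$, the first assertion repeats the construction of the structure projection in \cite{DKP}. The agreement can also be read off from the properties listed in Section \ref{sec: fsg}.

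\begin{lem}\label{lem: same}
If $G=\bZ(k,l)$ with $k,l>0$, then $P_G=P_{k,l}$.
\end{lem}

\begin{proof}
Since $\fM_GP_G\subseteq\fS_G$, the algebra $P_G\fS_GP_G=P_G\fM_GP_G$ is self-adjoint. So $P_G\le P_{k,l}$ by (a). Conversely, for each $r$,
\[
 P_{k,l}=\sum_{d(u)=(rk,rl)}V_u\,(V_u^*P_{k,l}).
\]
This is immediate for Cuntz-type representations. In general it holds because, by (c), $P_{k,l}\cH$ lies in the Cuntz-type summand of the Wold decomposition \cite{Pop} of $[V_w:d(w)=(k,l)]$. By (b) the sum belongs to $\fI_{G,r}$. Thus $P_{k,l}\in\fI_G$, and $P_{k,l}\le P_G$.
\end{proof}

The following theorem contains \cite[Theorem 4.6]{FY}, which is the Cuntz-type case.

\begin{thm}\label{thm: 2x2}
Let $\fS$ be the nonself-adjoint $2$-graph algebra of an isometric representation of $\gr$, with first structure projection $P$. Then $P\in\fS$ and $\fS P=\fM P$. Moreover,
\begin{enumerate}
\item $P\fS P$ is self-adjoint,
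\item $P^\perp\cH$ is $\fS$-invariant, and
\item $\fS=\fM P+P^\perp\fS P^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $P^\perp\cH$ is the closed span of the spaces $P_{k,l}^\perp\cH$, which are $\fS$-invariant by Lemmas \ref{lem: key} and \ref{lem: same}. This is (ii).

By Lemma \ref{lem: key}, $\fI_{\bZ^2}$ is a left ideal of $\fM$ contained in $\fS$. It contains $\fI_{\bZ(1,1)}$, and hence $P_{1,1}$. As $P\in\fM$ and $P=PP_{1,1}$, we get
\begin{equation}\label{eq: slice}
 \fM P\subseteq\fI_{\bZ^2}\subseteq\fS .
\end{equation}
So $P\in\fS$ and $\fS P=\fM P$. In particular $P\fS P=P\fM P$, which gives (i). By (ii), each $A\in\fS$ equals $AP+P^\perp AP^\perp$. Since both summands in (iii) lie in $\fS$, this proves (iii).
\end{proof}

\subsection{\texorpdfstring{The $3\times3$ form}{The 3 by 3 form}}\label{sec: 3x3}
The inclusion \eqref{eq: slice} also locates the analytic subspaces.

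\begin{lem}\label{lem: orth}
Every analytic subspace $\cM$ is contained in $P^\perp\cH$.
\end{lem}

\begin{proof}
Define a homomorphism $\psi:\fS\to\cL_\theta$ by $\psi(A)=\phi_\cM(A|_\cM)$, and fix $r$. The identity $A=\sum_{d(u)=(r,r)}V_uV_u^*A$ holds for words of degree at least $(r,r)$, by \eqref{eq: cancel}. So it holds on $\fI_{\bZ^2,r}$, and in particular for $A=P$. Each $V_u^*P$ is in $\fS$ by \eqref{eq: slice}, so
\[
 \psi(P)=\sum_{d(u)=(r,r)}L_u\,\psi(V_u^*P).
\]
Thus the range of $\psi(P)$ lies in $\overline{\spn}\{\xi_w:d(w)\ge(r,r)\}$. As $r$ is arbitrary, $\psi(P)=0$, and therefore $P|_\cM=0$.
\end{proof}

Let $Q$ be the projection onto the closed span of all analytic subspaces, with $Q=0$ if there are none. This is the \emph{second structure projection} of \cite{FY}.

\begin{thm}\label{thm: 3x3}
Suppose that $(S,T)$ is rigid. Then $Q\le P^\perp$, and with respect to $\cH=P\cH\oplus(P^\perp-Q)\cH\oplus Q\cH$ the algebra $\fS$ has the form
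\[
 \begin{bmatrix} *&0&0\\ *&*&0\\ *&*&\fS|_{Q\cH}\end{bmatrix}.
\]
The first column is the left ideal $\fM P$ of $\fM$. If $Q\ne0$, then $Q\cH$ is the largest analytic subspace, and $\fS|_{Q\cH}$ is an analytic nonself-adjoint $2$-graph algebra.
\end{thm}

\begin{proof}
By Lemma \ref{lem: orth}, $Q\cH\subseteq P^\perp\cH$. Both spaces are invariant, so the matrix is lower triangular. Its first column is $\fS P=\fM P$, by Theorem \ref{thm: 2x2}. The last assertion is Lemma \ref{lem: join}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDL} K. R. Davidson, A. Dor-On and B. Li, \emph{Structure of free semigroupoid algebras}, arXiv:1709.06637.

\bibitem{DKP} K. R. Davidson, E. Katsoulis and D. R. Pitts, \emph{The structure of free semigroup algebras}, J. Reine Angew. Math. \textbf{533} (2001), 99--125.

\bibitem{DPY} K. R. Davidson, S. C. Power and D. Yang, \emph{Dilation theory for rank 2 graph algebras}, J. Operator Theory \textbf{63} (2010), 245--270.

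\bibitem{Ful} A. H. Fuller, \emph{Finitely correlated representations of product systems of $C^*$-correspondences over $\mathbb{N}^k$}, J. Funct. Anal. \textbf{260} (2011), 574--611.

\bibitem{Ful2} A. H. Fuller, \emph{S\l oci\'nski--Wold decompositions for row-isometries}, arXiv:2203.03504.

\bibitem{FY} A. H. Fuller and D. Yang, \emph{Nonself-adjoint $2$-graph algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6199--6224. Results are numbered as in arXiv:1301.1038.

\bibitem{Ken} M. Kennedy, \emph{Wandering vectors and the reflexivity of free semigroup algebras}, J. Reine Angew. Math. \textbf{653} (2011), 47--73.

\bibitem{Ken2} M. Kennedy, \emph{The structure of an isometric tuple}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1157--1177.

\bibitem{KriPow} D. W. Kribs and S. C. Power, \emph{The $H^\infty$ algebras of higher rank graphs}, arXiv:math/0409432.

\bibitem{KumPas} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

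\bibitem{Pop} G. Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. \textbf{316} (1989), 523--536.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York, 1979.

\end{thebibliography}

\end{document}
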